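\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\tA}{\mathbf A}
\newcommand{\tB}{\mathbf B}
\newcommand{\tR}{\mathbf R}
\newcommand{\bd}{\partial}
\newcommand{\Ball}{\mathrm B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Dom}{\mathbf{Dom}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[Singular points of zone diagrams]{Singular points of zone diagrams\\ in the plane and in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the zone diagram of $n$ point sites, each site owns the points that are at least as close to it as to the regions of the other sites. This implicit definition determines the regions uniquely, but it does not say what their boundaries consist of. Asano, Matou\v{s}ek, and Tokuyama showed that for two sites in the plane the boundaries are analytic curves.

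We prove that for any finite number of sites in the plane, the boundaries consist of finitely many analytic arcs. There are fewer than $12n$ corners, but the number of arcs is not bounded by any function of $n$: it can be arbitrarily large for three sites. In space even finiteness fails. We give five sites in $\R^3$ whose zone diagram is not piecewise $C^2$, and hence is not definable in any o-minimal structure.
\end{abstract}

\maketitle

\section{Introduction}

Let $p_1,\dots,p_n$, $n\ge2$, be distinct points in the Euclidean space $\R^d$, called \emph{sites}. Their \emph{zone diagram} is a tuple $\tR=(R_1,\dots,R_n)$ of \emph{regions} satisfying
\[
R_i=\Bigl\{x\in\R^d:\ |x-p_i|\le \dist\Bigl(x,\bigcup_{j\ne i}R_j\Bigr)\Bigr\},\qquad i=1,\dots,n.
\]
With the sites $p_j$ in place of the regions $R_j$ on the right, this would define the Voronoi diagram. As it stands, it is a system of equations for $n$ unknown sets.

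Asano, Matou\v{s}ek, and Tokuyama \cite{AMTzone} introduced zone diagrams and proved that the system has exactly one solution in the plane. Reem and Reich \cite{ReemReich} studied it in abstract spaces, and Kawamura, Matou\v{s}ek, and Tokuyama \cite{KMT} proved existence and uniqueness in every dimension.

Much less is known about the shape of the solution. The regions are convex. For two sites in the plane they are bounded by the \emph{distance trisector curves}, which are analytic \cite{AMTtri} and not algebraic \cite{MonterdeOngay}. For more sites there is a convergent approximation scheme \cite{AMTzone,Reem}, but no description of the limit, and Reem \cite{Reem} names the lack of a representation of the boundaries as one of the obstacles to computing them. In particular, as far as we know, it has been open whether a zone diagram has finite combinatorial complexity, that is, whether its boundaries consist of finitely many smooth pieces, and whether the number of pieces can be bounded in terms of $n$. We answer both questions.

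\subsection*{The plane}
A boundary point of a planar region is \emph{singular} if the boundary is not a regular real-analytic curve in any neighborhood of it. It is a \emph{corner} if the region has more than one supporting line there.

\begin{theorem}\label{t:finite}
The zone diagram of finitely many points in $\R^2$ has only finitely many singular points. Each of the arcs into which they cut the boundaries extends, as a regular analytic curve, beyond its endpoints.
\end{theorem}

The proof, given in Section~\ref{s:plane}, also identifies the arcs. Each of them arises from a straight line, or from the trisector curve of two sites, by finitely many applications of an explicit algebraic transformation.

The number of corners behaves like the number of vertices of a Voronoi diagram (see Appendix~\ref{a:corners}):

\begin{prop}\label{p:corners}
The zone diagram of $n$ points in $\R^2$ has fewer than $12n$ corners.
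\end{prop}

However, a corner of one region can cause a singularity on the boundary of a neighboring region, that singularity can cause another one, and so on. In Section~\ref{s:many} we show that this can go on for arbitrarily long.

\begin{theorem}\label{t:many}
For every $N$ there are three points in $\R^2$, with integer coordinates, whose zone diagram has at least $N$ boundary points near which the boundary is not of class $C^2$.
\end{theorem}

\subsection*{Higher dimensions}
Call a surface $\Sigma\subset\R^3$ \emph{piecewise $C^2$ near $a\in\Sigma$} if there are finitely many connected, relatively open subsets of $\Sigma$, each of them a $C^2$ surface, whose closures cover a neighborhood of $a$ in $\Sigma$. Nothing is required here of the curves along which the pieces meet. Even this weak analogue of Theorem~\ref{t:finite} is false.

\begin{theorem}\label{t:space}
There are five points in $\R^3$, and a boundary point $a$ of the region $R_1$ of their zone diagram, such that $\bd R_1$ is not piecewise $C^2$ near $a$.
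\end{theorem}

By $C^2$ cell decomposition \cite{vdD}, the region $R_1$ is not definable in any o-minimal structure on the real field, even after intersecting it with a small ball around $a$. In particular, it is not subanalytic. The same conclusions hold for these sites in $\R^d\supset\R^3$, since by symmetry the $d$-dimensional diagram meets $\R^3$ in the three-dimensional one. The example, constructed in Section~\ref{s:space}, relies on an exact coincidence of two distances. We do not know whether the phenomenon occurs for generic sites.

All three proofs follow a boundary point to its nearest point in another region, then to the nearest point of that one, and so on. Such sequences, along which the distance to the current site cannot increase, are used in the uniqueness proof of \cite{KMT}. For two sites, the nearest point map also carries the analyticity in \cite{AMTtri}.

\section{Preliminaries}\label{s:prelim}

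The closed ball with center $x$ and radius $r$ is denoted by $\Ball(x,r)$, and ``analytic'' means real-analytic. For a point $p$ and a set $A$ let
\[
\dom(p,A):=\{x:|x-p|\le\dist(x,A)\}.
\]
If $b\ne p$ is a point, then $\dom(p,b)$ is a halfspace with outer normal $b-p$. For a tuple $\tA=(A_1,\dots,A_n)$ of sets, $\Dom\tA$ is the tuple with components $\dom(p_i,\bigcup_{j\neq i}A_j)$. We write $\preceq$ for componentwise inclusion. The operator $\Dom$ reverses this order, and a zone diagram is a fixed point of $\Dom$. We need two results from the literature.

\begin{theorem}[{\cite[Section 3]{KMT}}]\label{t:unique}
The least and the greatest fixed point of $\Dom^2$ coincide, and they equal the unique zone diagram $\tR$.
\end{theorem}

Hence every isometry that permutes the sites permutes the regions accordingly. Moreover, the greatest fixed point of a monotone map of a complete lattice lies above every element that is below its own image \cite{Tarski}. So we have the comparison principle
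\begin{equation}\label{e:compare}
\tA\preceq\Dom^2\tA\quad\Longrightarrow\quad\tA\preceq\tR .
\end{equation}

\begin{theorem}[\cite{AMTtri}]\label{t:trisector}
For the two sites $(0,\pm1)$ in the plane, the boundaries of the regions (the trisector curves) are the graphs of $\pm f$, where $f\colon\R\to\R$ is convex and analytic.
\end{theorem}

\subsection*{Feet and normals}
The regions are closed, convex, and pairwise disjoint. Each lies in the Voronoi cell of its site, and therefore $p_i$ is an interior point of $R_i$. For $a\in R_i$ we put $r(a):=|a-p_i|$. A \emph{foot} of $a$ is a point $b\in R_j$, $j\ne i$, with $|a-b|=r(a)$. Such a $b$ is the point $\pi_j(a)$ of $R_j$ nearest to $a$. So $a$ has at most one foot in each region, and $a-b$ is an outer normal of $R_j$ at $b$.

For $i\ne j$ let
\[
g_{ij}(x):=|x-p_i|^2-\dist(x,R_j)^2=\max_{b\in R_j}\bigl(|x-p_i|^2-|x-b|^2\bigr).
\]
This is a convex $C^1$ function with $g_{ij}(p_i)<0$, and its gradient $2(\pi_j(x)-p_i)$ never vanishes. Thus $D_{ij}:=\dom(p_i,R_j)=\{g_{ij}\le0\}$ has $C^1$ boundary, and $R_i=\bigcap_{j\ne i}D_{ij}$.

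\begin{obs}\label{o:normals}
A point $a\in R_i$ lies on $\bd R_i$ if and only if it has a foot. The cone of outer normals of $R_i$ at $a$ is then generated by the vectors $b-p_i$, where $b$ runs through the feet of $a$. These vectors have distinct directions, and each makes an acute angle with $a-p_i$.
\end{obs}

\begin{proof}
The feet correspond to the constraints $g_{ij}\le0$ that hold with equality at $a$. All the constraints are strict at $p_i$, so the first two claims are standard \cite[\S23]{Rock}. The feet lie on a sphere centered at $a$ and passing through $p_i$, which gives the rest.
\end{proof}

We call a boundary point \emph{smooth} if it has one foot, and a \emph{corner} otherwise. In the plane this agrees with the earlier definition. Near a smooth point with foot in $R_j$, the region $R_i$ coincides with $D_{ij}$.

For a closed convex set $K$, let $N(K)\subset\R^d\times S^{d-1}$ be the set of pairs $(a,\nu)$ with $a\in\bd K$ and $\nu$ a unit outer normal at $a$. For a pair with $\ip{a-p_i}{\nu}>0$ we define
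\[
\Phi_i(a,\nu):=(b,u),\qquad b=p_i+2\ip{a-p_i}{\nu}\,\nu,\qquad u=\frac{a-b}{|a-b|}.
\]
So $b$ is the mirror image of $p_i$ in the hyperplane through $a$ with normal $\nu$; this is the classical orthotomic construction. The map $\Phi_i$ is an analytic diffeomorphism onto the set of pairs with $\ip{p_i-b}{u}>0$, and its inverse is
\begin{equation}\label{e:inverse}
a=b+\rho u,\qquad \rho=\frac{|b-p_i|^2}{2\ip{p_i-b}{u}},\qquad \nu=\frac{b-p_i}{|b-p_i|}.
\end{equation}

\begin{lemma}\label{l:Phi}
$\Phi_i$ maps $N(D_{ij})$ onto the relatively open subset of $N(R_j)$ where $\ip{p_i-b}{u}>0$. On $N(D_{ij})$ its first component is $\pi_j(a)$.
\end{lemma}

\begin{proof}
Let $a\in\bd D_{ij}$ and $b=\pi_j(a)$. The tangent hyperplane at $a$ is the bisector of $p_i$ and $b$, so $\Phi_i$ returns $b$ together with the direction of $a-b$, which is an outer normal of $R_j$. Conversely, let $(b,u)\in N(R_j)$ with $\ip{p_i-b}{u}>0$. The point $a$ in \eqref{e:inverse} satisfies $\pi_j(a)=b$ and $|a-p_i|=\rho$, so $(a,\nu)\in N(D_{ij})$.
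\end{proof}

\subsection*{Chains and bridges}
A \emph{chain} is a sequence $a_0,a_1,\dots$ in which each term is a foot of the preceding one. A \emph{bridge} between $R_i$ and $R_j$ is a pair of points $a\in R_i$, $b\in R_j$ such that $p_i,a,b,p_j$ are equally spaced on a line, in this order. Then $a$ and $b$ are feet of each other.

\begin{obs}\label{o:descent}
\textup{(a)} If $b$ is a foot of $a$, then $r(b)\le r(a)$, and in case of equality $a$ is a foot of $b$.

\textup{(b)} Let $(a,b)$ be a bridge between $R_i$ and $R_j$. For every $\eta>0$ there is $\delta>0$ such that every $x\in R_i$ with a foot in $R_j$ and with $r(x)<r(a)+\delta$ satisfies $|x-a|<\eta$.
\end{obs}

\begin{proof}
Part (a) follows from $r(b)\le|b-a|=r(a)$. For (b), the halfspaces $\dom(p_i,b)\supset R_i$ and $\dom(p_j,a)\supset R_j$ are at distance $r(a)$. So a point $x\in R_i$ with a foot in $R_j$ has $r(x)\ge r(a)$. In case of equality $x$ lies on the boundary of the first halfspace, and then $|x-p_i|=r(a)$ forces $x=a$. The claim follows by compactness.
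\end{proof}

We now single out two regions, say $R_1$ and $R_2$. A boundary point of one of them is \emph{free} if it is smooth and its foot lies in the other one. This is an open condition on $\bd R_1\cup\bd R_2$.

Infinite chains of free points can be recognized without knowing the regions. Let $s_0,s_1,\dots$ alternate between $p_1$ and $p_2$. An infinite sequence $a_0,a_1,\dots$ of points is an \emph{orbit} if for all $k$,
\[
|a_k-s_k|=|a_k-a_{k+1}|>0\quad\text{and}\quad
a_k-a_{k+1}\ \text{is a positive multiple of}\ a_{k+2}-s_{k+1}.
\]

\begin{lemma}\label{l:orbit}
Every infinite chain of free points is an orbit. Conversely, let an orbit satisfy $\dist(a_k,R_m)\ge|a_k-s_k|$ for all $k$ and all $m\ge3$. Then each $a_k$ lies in the region of $s_k$, and so the orbit is a chain. If all these inequalities are strict, its points are free.
\end{lemma}

\begin{proof}
In a chain of free points, $a_k-a_{k+1}$ and $a_{k+2}-s_{k+1}$ are both outer normals at the smooth point $a_{k+1}$. This proves the first claim.

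For the converse, let $\tA$ arise from $\tR$ by adding each $a_k$ to the region of $s_k$, and let $\tB:=\Dom\tA$. Then $\tB\preceq\tR$, and hence $\tR\preceq\Dom\tB$. Consider an index $k$ with, say, $s_k=p_1$. The set $B_2$ lies in the halfspace $\dom(p_2,a_{k+2})$. By the definition of an orbit, the point of this halfspace nearest to $a_k$ is $a_{k+1}$, so $\dist(a_k,B_2)\ge|a_k-p_1|$. The same inequality holds for $B_m\subset R_m$, $m\ge3$, by assumption. Thus $\tA\preceq\Dom\tB$, and \eqref{e:compare} gives $\tA\preceq\tR$. The last claim is clear.
\end{proof}

Let $(T_1,T_2)$ be the zone diagram of $p_1,p_2$ alone. All of its boundary points are free, so by Lemma~\ref{l:orbit} \emph{the orbits are exactly the infinite chains of $(T_1,T_2)$}. Let $\ell$ be the line $p_1p_2$, and put
\begin{equation}\label{e:thirds}
a:=\tfrac13(2p_1+p_2),\qquad b:=\tfrac13(p_1+2p_2).
\end{equation}
The sequence $a,b,a,b,\dots$ is an orbit, so $(a,b)$ is a bridge of $(T_1,T_2)$.

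\begin{lemma}\label{l:two}
Let $x_0,x_1,\dots$ be an orbit with $x_0\in\bd T_1$.
\begin{enumerate}
\item[(a)] We have $x_{2k}\to a$ and $x_{2k+1}\to b$. The whole orbit stays in any prescribed neighborhood of $\{a,b\}$ if $x_0$ is close enough to $a$.
\item[(b)] If $x_0\notin\ell$, the orbit stays in the open two-dimensional halfplane that is bounded by $\ell$ and contains $x_0$.
\item[(c)] The hyperplane through $a$ orthogonal to $\ell$ supports $T_1$ and meets it only in $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The numbers $r(x_k)$ do not increase, so the orbit is bounded. Let $x$ be a limit point of its even terms, and let $y\in T_2$ be the foot of $x$. Then $r(x)=r(y)=\lim r(x_k)$, so $x$ is the foot of $y$. Hence $y-x$ and $y-p_1$ are both outer normals at the smooth point $x$. As $|y-x|=|x-p_1|$, the point $x$ is the midpoint of $p_1y$. Likewise $y$ is the midpoint of $xp_2$, and so $(x,y)=(a,b)$. The second claim follows from Observation~\ref{o:descent}.

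(b) Isometries that fix $\ell$ pointwise preserve $T_2$. One of them moves $x_1$ into the closure of our halfplane, without increasing its distance from $x_0$. Since the nearest point is unique, $x_1$ was there already. If $x_1\in\ell$, the unique normal at $x_1$ is parallel to $\ell$ by symmetry, and then $x_0\in\ell$. Now use induction.

(c) The hyperplane bounds $\dom(p_1,b)\supset T_1$. A point $x\in T_1$ on it has the foot $b$, so $x-b$ is normal to $T_2$ at $b$, and thus parallel to $\ell$. Hence $x=a$.
\end{proof}

\section{The planar case}\label{s:plane}

In this section $d=2$, and we prove Theorem~\ref{t:finite}. First we show that singular points have no finite accumulation point. Then we deal with the unbounded parts of the boundaries.

Every $a\in\bd R_i$ has two \emph{branches}, the germs of the two arcs of $\bd R_i$ that start at $a$. The unit outer normals at $a$ form a closed circular arc, possibly a single point. Each branch corresponds to an end of this arc, which we call the \emph{normal of the branch}. By Observation~\ref{o:normals}, it is the direction of $b-p_i$ for a unique foot $b$ of $a$, the \emph{leading foot} of the branch.

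\begin{lemma}\label{l:branch}
Let a branch of $\bd R_i$ at $a$ have its leading foot in $R_j$. Then it is also a branch of $\bd D_{ij}$, and its points other than $a$ are smooth, with feet in $R_j$.
\end{lemma}

\begin{proof}
Consider, say, the counterclockwise branch, with normal $\nu$. The counterclockwise branch of $\bd D_{ij}$ leaves $a$ in the direction $t$ obtained by turning $\nu$ through $+\pi/2$. For any other foot $c\in R_m$ of $a$, the vector $c-p_i$ lies clockwise from $\nu$ by an angle in $(0,\pi)$, and so $\ip{\nabla g_{im}(a)}{t}<0$. If $a$ has no foot in $R_m$, then $g_{im}(a)<0$. Thus all $g_{im}$ with $m\neq i,j$ are negative along this branch of $\bd D_{ij}$, except possibly at $a$.
\end{proof}

So every branch lifts to an arc in $N(R_i)$. The set $N(R_i)$ is a topological curve. Near the fiber over $a$, it consists of that fiber with the lifts of the two branches attached to its ends.

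A branch is \emph{analytic} if it is the image of $t\ge0$ under a map that is analytic near $t=0$ and has nonzero derivative there. Its lift is then analytic in the same sense.

\begin{lemma}\label{l:transfer}
Let $t\mapsto(b(t),u(t))$ be analytic near $t=0$, with nonzero derivative at $0$. Suppose that it lies in $N(R_j)$ for $t\ge0$, and that $\ip{p_i-b(0)}{u(0)}>0$. Then the curve $a(t)$ given by \eqref{e:inverse} is analytic, and $a'(0)\ne0$.
\end{lemma}

\begin{proof}
For $t\ge0$, convexity gives
\[
\ip{b(t)-b(0)}{u(0)}\le0\le\ip{b(t)-b(0)}{u(t)}.
\]
Hence at $t=0$ we have $b'\perp u$ and $\ip{b'}{u'}\ge0$. The component of $a'$ orthogonal to $u$ is $b'+\rho u'$. It is nonzero, since $\rho>0$ and $b',u'$ do not both vanish.
\end{proof}

\begin{lemma}\label{l:local}
Every branch is analytic.
\end{lemma}

\begin{proof}
Call a branch \emph{bad} if it is not analytic, and a point bad if it has a bad branch. Let $h$ be a bad branch at $a\in\bd R_i$, with leading foot $b\in R_j$, and put $u:=(a-b)/r(a)$. By Lemmas~\ref{l:branch} and~\ref{l:Phi}, $\Phi_i$ maps the lift of $h$ homeomorphically onto an arc of $N(R_j)$ starting at $(b,u)$. By Lemma~\ref{l:transfer}, this arc is not analytic, so it does not start along the fiber over $b$. Hence it is the lift of a bad branch at $b$ whose normal is $u$. We call that branch the \emph{successor} of $h$.

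Suppose that there are bad points. They form a closed set, since a point with two analytic branches has no bad points nearby. So we can choose a bad branch $h_0$ at a point $a_0$ with $r:=r(a_0)$ as small as possible. Let $h_{k+1}$, at the point $a_{k+1}$, be the successor of $h_k$. By minimality and Observation~\ref{o:descent}(a), we have $r(a_k)=r$ for all $k$, and $a_k$, $a_{k+1}$ are feet of each other.

Fix $k\ge1$. Let $s$ be the site of the region containing $a_k$, and consider the unit vectors
\[
e:=\frac{a_k-s}{r},\qquad w:=\frac{a_{k+1}-a_k}{r},\qquad \nu:=\frac{a_{k-1}-a_k}{r}.
\]
We measure angles from $e$; all outer normals at $a_k$ have angles in $(-\pi/2,\pi/2)$. The vector $w$ is an outer normal at $a_k$, because $a_k$ is a foot of $a_{k+1}$. Let $\theta$ be its angle. Since $h_k$ is the successor of $h_{k-1}$, its normal is $\nu$. This normal is also the direction of $a_{k+1}-s=r(e+w)$, so $\nu$ has angle $\theta/2$. Finally, $a_{k-1}$ is a foot of $a_k$, so $a_{k-1}-s=r(e+\nu)$ is an outer normal, with angle $\theta/4$. But $\nu$ is an end of the arc of normals, so $\theta/2$ cannot lie strictly between $\theta/4$ and $\theta$. Thus $\theta=0$ and $e=w=\nu$.

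As this holds for all $k\ge1$, the points $a_k$ alternate between the two ends of a bridge, say between $R_1$ and $R_2$. In particular, at most four branches occur among the $h_k$. Represent each of them by a short open arc $H_k$ of free points (Lemma~\ref{l:branch}), using the same arc for equal branches. By the definition of the successor, there is $\eta>0$ such that every point of $H_k$ within distance $\eta$ of $a_k$ has its foot in $H_{k+1}$. Take $\delta$ as in Observation~\ref{o:descent}(b), for both ends of the bridge.

If $x\in H_k$ and $r(x)<r+\delta$, then the foot $y$ of $x$ lies in $H_{k+1}$, and again $r(y)<r+\delta$. So every point of $H_0$ close enough to $a_0$ starts an infinite chain of free points. This chain is an orbit, and hence its first point lies on a trisector curve of $p_1$ and $p_2$. By Theorem~\ref{t:trisector}, $h_0$ is analytic, a contradiction.
\end{proof}

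The next lemma shows that the whole diagram is determined by a bounded part of it.

\begin{lemma}\label{l:bounded}
The set of all feet of all boundary points is bounded.
\end{lemma}

\begin{proof}
Otherwise there are $i\ne j$ and points of $R_i$ with feet $b_k\in R_j$ such that $|b_k|\to\infty$ and $\nu_k:=(b_k-p_i)/|b_k-p_i|$ converges to some $v$. Consider the support function $\sigma(w):=\sup_{x\in R_i}\ip{x-p_i}{w}\ge0$. The bisector of $p_i$ and $b_k$ supports $R_i$, so $\sigma(\nu_k)=|b_k-p_i|/2$. These values are finite and tend to infinity.

Since $R_j$ is closed and convex, it contains the ray from $p_j$ in the direction $v$. For every $x\in R_i$ this ray lies in $\dom(p_j,x)$, which implies $\ip{x-p_j}{v}\le0$. So $\sigma(v)<\infty$.

After passing to a subsequence, the angle between $\nu_1$ and $v$ is acute and contains all the $\nu_k$. Then $\nu_k=\alpha_k\nu_1+\beta_kv$ with $\alpha_k,\beta_k\in[0,1]$. This gives $\sigma(\nu_k)\le\sigma(\nu_1)+\sigma(v)$, a contradiction.
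\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:finite}]
Lemma~\ref{l:local} gives the claim about endpoints, and it shows that a bounded set contains only finitely many singular points. The corners are finite in number by Proposition~\ref{p:corners}.

Let $a\in\bd R_i$ be a smooth point, with unit normal $\nu$, and let $(b,u)=\Phi_i(a,\nu)\in N(R_j)$. If $b$ is not singular, or if $u$ is interior to the arc of normals at $b$, then $N(R_j)$ is a regular analytic curve near $(b,u)$. In that case $a$ is not singular, by Lemmas~\ref{l:Phi} and~\ref{l:transfer}. So if $a$ is singular, its foot $b$ is singular and $u$ is one of at most two vectors. By Lemma~\ref{l:bounded} there are finitely many such pairs $(b,u)$, and $\Phi_i$ is injective.
\end{proof}

The proof of Lemma~\ref{l:local} remains valid if a branch is also called bad when its lift cannot be obtained, by finitely many maps $\Phi_i^{-1}$, from an arc of a fiber $\{b\}\times S^1$ or from the lift of a trisector curve of two sites. Since $\Phi_i^{-1}$ turns an arc of a fiber into the lift of a straight segment, this gives the description of the arcs stated in the introduction.

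\section{Three sites with many singular points}\label{s:many}

To find singular points without computing the regions, we use an integer that cannot change along a $C^2$ piece of a boundary. The definition and the next lemma work in any dimension.

Let $x_0\in\bd R_1\cup\bd R_2$. As long as $x_k$ is free, let $x_{k+1}$ be its foot. Define $\depth(x_0)$ as the first $k$ for which $x_k$ is not free, and as $\infty$ if there is no such $k$. Since freeness is an open condition and the maps $\pi_j$ are continuous, the set where $\depth\ge m$ is relatively open, and $x_m$ depends continuously on $x_0$ there.

\begin{lemma}[Depth lemma]\label{l:depth}
The depth is constant on every connected, relatively open subset $U$ of $\bd R_1$ or $\bd R_2$ that is a $C^2$ hypersurface.
\end{lemma}

\begin{proof}
The set of points of $U$ with depth at most $m$ is closed in $U$, so it suffices to show that it is open. Thus let $x_0\in U$ have finite depth $m$. We show that $x_m'$ is not free for all $x_0'\in U$ near $x_0$. This is clear if $x_m$ is smooth, since its foot then lies in a third region.

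So let $x_m\in\bd R_j$ be a corner; then $m\ge1$. Over $U$, the pairs of a point and its unit normal form a $C^1$ submanifold of $\R^d\times S^{d-1}$. We apply Lemma~\ref{l:Phi} at the smooth points $x_0,\dots,x_{m-1}$. It follows that $N(R_j)$ is a $C^1$ submanifold near $(x_m,u)$, where $u$ is the unit vector in the direction of $x_{m-1}-x_m$.

Suppose that $x_m'$ is free for points $x_0'$ arbitrarily close to $x_0$. The corresponding pairs $(x_m',u')$ tend to $(x_m,u)$. Near any free point of $\bd R_j$, the unit normal is given by the map
\[
x\mapsto\frac{\pi_{3-j}(x)-p_j}{|\pi_{3-j}(x)-p_j|}.
\]
This map is Lipschitz on all of $\R^d$, say with constant $L$. So every tangent vector $(\dot x,\dot\nu)$ of $N(R_j)$ at $(x'_m,u')$ satisfies $|\dot\nu|\le L|\dot x|$. By continuity of the tangent spaces, the same holds at $(x_m,u)$. But $x_m$ is a corner, so its unit normals contain a circular arc starting at $u$. This arc gives a tangent vector $(0,\dot\nu)$ with $\dot\nu\ne0$, a contradiction.
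\end{proof}

We also need that the diagram depends continuously on the sites (see Appendix~\ref{a:lemmas} for a proof).

\begin{lemma}\label{l:continuity}
Let $p_i^t\to p_i$ as $t\to\infty$, where $p_1,\dots,p_n$ are distinct, and let $\tR^t$ and $\tR$ be the corresponding zone diagrams. Then $\dist(\cdot,R_i^t)\to\dist(\cdot,R_i)$ locally uniformly. Consequently, $\pi_i^t(x^t)\to\pi_i(x)$ whenever $x^t\to x$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:many}]
The triples of distinct points in the plane form a connected space. Let $Q$ be the set of triples whose zone diagram has a bridge between $R_1$ and $R_2$. It is closed by Lemma~\ref{l:continuity}. It contains the triples with $p_3$ far away, by Lemma~\ref{l:orbit} applied to the orbit $a,b,a,b,\dots$ of \eqref{e:thirds}. It does not contain the triples with $p_3=a$. So $Q$ has a boundary point $(p_1,p_2,p_3)\in Q$, and we can choose triples $(p_1^t,p_2^t,p_3^t)\notin Q$ with rational coordinates converging to it.

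First we find a point of infinite depth in the limit diagram. Let the line $\ell=p_1p_2$ be horizontal, and let $r:=|a-b|$. The region $R_3$ avoids $p_1$, $p_2$, and the interiors of $\Ball(a,r)$ and $\Ball(b,r)$. So it avoids the segment $p_1p_2$, which is the intersection of $\ell$ with the convex hull of these two discs. Since $R_3$ is convex, the feet of $a$ and $b$ in $R_3$, if there are any, lie strictly on the same side of $\ell$, say above it.

So either $g_{13}(a)<0$, or $g_{13}(a)=0$ and $\nabla g_{13}(a)$ has a positive vertical component. The lower half of $\bd T_1$ leaves $a$ vertically downward. In both cases, $g_{13}$ is negative at its points that are close to $a$ and different from $a$. The same holds for $g_{23}$ on the lower half of $\bd T_2$. Take $x_0\in\bd T_1$ below $\ell$ and close to $a$. By Lemma~\ref{l:two}, its orbit $(x_k)$ stays below $\ell$ and close to $\{a,b\}$. By Lemma~\ref{l:orbit}, it is a chain of free points of $\tR$.

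The function $\max(g_{12},g_{13})$ changes sign at $x_0$ along the ray from $p_1$. By Lemma~\ref{l:continuity}, there are points $x_0^t\in\bd R_1^t$ converging to $x_0$. By the same lemma and induction on $k$, for each fixed $k$ the point $x_k^t$ is defined and free for large $t$, and it converges to $x_k$. So $m_t:=\depth(x_0^t)$ tends to infinity.

On the other hand, $m_t$ is finite. Indeed, an infinite chain of free points is an orbit, and by Lemma~\ref{l:two}(a) its two limit points would form a bridge between the closed sets $R_1^t$ and $R_2^t$.

The points $x^t_0,\dots,x^t_{m_t}$ have $m_t+1$ different depths. Let $N_t$ be the number of points near which $\bd R_1^t\cup\bd R_2^t$ is not $C^2$. Removing them leaves at most $N_t+4$ arcs, since the boundary of a planar convex set has at most two components. Lemma~\ref{l:depth} gives $m_t+1\le 2N_t+4$, and so $N_t\to\infty$. Scaling makes the coordinates integral.
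\end{proof}

\section{An example in space}\label{s:space}

In the previous section we had to move the sites to obtain large finite depths. In space this can be done within one diagram, by turning an orbit around the line $p_1p_2$. We place a third region so that it just touches the balls around the ends of the bridge. It will leave the orbits in one plane undisturbed, and interrupt those that are turned toward it by any small angle. For this purpose we give the third region a sharp rim, by squeezing it between two more sites.

The following locality lemma, proved in Appendix~\ref{a:lemmas}, lets us prepare these three sites separately.

\begin{lemma}\label{l:locality}
Let $(S_i)_{i\in J}$ be the zone diagram of a subset $\{p_i:i\in J\}$ of the sites, $|J|\ge2$. Suppose that $|p_m-p_i|\ge3s$ for all $i\in J$ and $m\notin J$. Then $S_i\cap\Ball(p_i,s)\subset R_i$ for all $i\in J$.
\end{lemma}

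We write a point $x\in\R^3$ as $(\bar x,z)$, with $\bar x\in\R^2$. Let
\[
p_3:=(0,0,0),\qquad p_4:=(0,0,3),\qquad p_5:=(0,0,-3),
\]
and let $(S_3,S_4,S_5)$ be the zone diagram of these three sites.

\begin{lemma}\label{l:tau}
The region $S_3$ meets the plane $z=0$ in a disc $\Delta$ centered at the origin, whose radius $\tau$ satisfies $2\le\tau<3$.
\end{lemma}

\begin{proof}
The section is convex and rotationally symmetric. Since $S_5\subset\{z\le-3/2\}$, Lemma~\ref{l:orbit} shows that $(0,0,1)$ and $(0,0,2)$ form a bridge between $S_3$ and $S_4$. Together with its mirror image, this bridge gives
\[
S_4\subset\{z\ge2\},\qquad S_3\subset\{|z|\le1\},\qquad S_5\subset\{z\le-2\}.
\]
Hence $\tau\ge2$. The point $w=(\sqrt2,0,5/2)$ is at distance $3/2$ both from $p_4$ and from $\{z\le1\}$, so $w\in S_4$. Then $S_3\subset\dom(p_3,w)$ gives $\tau\le|w|^2/(2\sqrt2)=33/(8\sqrt2)<3$.
\end{proof}

Now we add the sites
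\[
p_1:=(-6,-t,0),\qquad p_2:=(6,-t,0),\qquad\text{where } t:=\sqrt{(4+\tau)^2-4},
\]
and we let $\tR$ be the zone diagram of all five. The points of \eqref{e:thirds} are $a=(-2,-t,0)$ and $b=(2,-t,0)$. They satisfy $|a-p_1|=|b-p_2|=4$ and $|a|=|b|=4+\tau$.

\begin{lemma}\label{l:rim}
For all $x=(\bar x,z)$ in a neighborhood of $a$,
\[
g_{13}(x)=|\bar x-\bar p_1|^2-(|\bar x|-\tau)^2,\qquad g_{14}(x)<0,\qquad g_{15}(x)<0 .
\]
The same holds near $b$, with the index $2$ in place of $1$.
\end{lemma}

\begin{proof}
We have $|p_1|^2-9\tau^2=(4+\tau)^2+32-9\tau^2=8(3-\tau)(2+\tau)>0$. So Lemma~\ref{l:locality} applies with $J=\{3,4,5\}$ and $s=\tau$. In particular, $\Delta\subset R_3$.

Let $\omega\in\R^2$ be a unit vector. The point $(\tau\omega,0)$ lies on $\bd S_3$. By symmetry, it has feet in both $S_4$ and $S_5$, and they have the form $(\alpha\omega,\pm\beta)$ with $\alpha,\beta$ independent of $\omega$. Here $\beta\ge2$, and $2\tau\alpha=\alpha^2+\beta^2$ gives $\alpha>0$. By Observation~\ref{o:descent}(a), these feet are within distance $\tau$ of their own sites, so they belong to $R_4$ and $R_5$. Letting $\omega$ vary, we get
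\[
\Delta\subset R_3\subset\{(\bar x,z):\alpha|\bar x|+\beta|z|\le\alpha\tau\}.
\]
For $x$ near $a$, the nearest point of the double cone on the right lies on the rim of $\Delta$. So $\dist(x,R_3)^2=(|\bar x|-\tau)^2+z^2$, which gives the formula for $g_{13}$.

Next, let $c:=\tau a/|a|\in R_3$ and $h:=|c-p_4|=\sqrt{\tau^2+9}$. Since $R_4\subset\dom(p_4,c)$,
\[
\dist(a,R_4)\ge\frac{|a-p_4|^2-|a-c|^2}{2h}=\frac{h^2+8\tau}{2h}
=4+\frac{(h-4)^2+8(\tau-2)}{2h}>4 .
\]
The last inequality is strict because $h\ne4$ when $\tau=2$. So $g_{14}(a)<0$, and the remaining claims follow by continuity and symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:space}]
Let $\Pi$ be the vertical plane containing the line $\ell=p_1p_2$, and let $\Pi^+$ be the open halfspace bounded by $\Pi$ that contains the origin.

Take $x_0\in\bd T_1\cap\Pi$, not on $\ell$, as close to $a$ as we like. By Lemma~\ref{l:two}, its orbit $(x_k)$ stays in $\Pi\setminus\ell$ and in the neighborhoods of Lemma~\ref{l:rim}. For even $k$, part (c) of Lemma~\ref{l:two} gives $\bar x_k=(-2-\lambda,-t)$ with a small $\lambda>0$. Then $|\bar x_k-\bar p_1|<4$ and $|\bar x_k|-\tau>4$, so $g_{13}(x_k)<0$. In the same way, $g_{23}(x_k)<0$ for odd $k$. By Lemmas~\ref{l:rim} and~\ref{l:orbit}, the orbit is a chain of free points of $\tR$. Thus $x_0\in\bd R_1$ has infinite depth, and the limit $a$ also lies on $\bd R_1$.

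In contrast, every point $y_0\in\bd R_1\cap\Pi^+$ has finite depth. Otherwise it starts an orbit $(y_k)$ with $y_{2k}\in R_1$. By Lemma~\ref{l:two}, the points $y_{2k}\in\bd T_1$ tend to $a$ within a fixed open halfplane bounded by $\ell$ and contained in $\Pi^+$. The tangent plane of $\bd T_1$ at $a$ is orthogonal to $\ell$, so
\[
\frac{y_{2k}-a}{|y_{2k}-a|}\to v=(0,v_2,v_3),\qquad\text{with } v_2>0 .
\]
By Lemma~\ref{l:rim}, $g_{13}(a)=0$ and $\ip{\nabla g_{13}(a)}{v}=8tv_2/(4+\tau)>0$. So $g_{13}(y_{2k})>0$ for large $k$, contradicting $y_{2k}\in R_1$.

Near $x_0$, the surface $\bd R_1$ is $C^1$, and its normal $x_1-p_1$ at $x_0$ is parallel to $\Pi$. So every neighborhood of $x_0$ in $\bd R_1$ meets $\Pi^+$. For each $m$, all points in a small enough neighborhood of $x_0$ have depth at least $m$. We conclude that every neighborhood of $a$ in $\bd R_1$ contains, for every $m$, a nonempty relatively open set $W_m$ on which the depth is finite and at least $m$.

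If $\bd R_1$ were piecewise $C^2$ near $a$, each $W_m$ would meet one of finitely many connected $C^2$ pieces. By Lemma~\ref{l:depth}, the depth is constant on each piece. This is impossible once $m$ exceeds all of these constants that are finite.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{p:corners}}\label{a:corners}

We adapt the usual planarity arguments for Voronoi diagrams. Let $G$ be the graph on $\{1,\dots,n\}$ in which $i$ and $j$ are adjacent if a point of one of $R_i,R_j$ has a foot in the other. We claim that $G$ is planar.

For each edge, choose such a point, say $a\in R_i$, with foot $b\in R_j$. Shrink the disc $\Ball(a,r(a))$ homothetically toward $b$ until it only touches $R_i$. The interior of the resulting disc avoids all regions. Its boundary meets $R_i$ and $R_j$ in one point each, and it meets no other region. Draw the chord between these two points.

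Consider the discs of two different edges, and the difference of the powers of a point with respect to their circles. This affine function is nonpositive at the ends of the first chord and nonnegative at the ends of the second. If the chords had a common interior point, it would vanish at all four ends, and the two discs would touch the same pair of regions. So the chords do not cross. Joining their ends to the sites inside the regions, and contracting these connections, shows that $G$ is planar. Hence its degrees $d_i$ sum to less than $6n$.

Now fix $i$. The region $R_i$ contains no line, since otherwise all other regions would lie on the perpendicular line through $p_i$. So $\bd R_i$ is connected. By Lemma~\ref{l:branch}, the corners have no accumulation point. They cut $\bd R_i$ into open arcs, and all points of one arc have their feet in the same region $R_j$. We label the arc by $j$. The two arcs at a corner have different labels, since the two leading feet there are different.

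The labels cannot contain a pattern $j,\dots,m,\dots,j,\dots,m$ with $j\ne m$. Indeed, two points labeled $j$ can be connected by going straight to their feet and joining the feet inside $R_j$. Apart from its ends, this path avoids $R_i$, and all of its points are strictly closer to $R_j$ than to $R_m$. It is therefore disjoint from the analogous path for two points labeled $m$. But by the Jordan curve theorem, two such paths with interleaved ends must meet.

So the labels of consecutive arcs form a Davenport--Schinzel sequence of order $2$ on at most $d_i$ symbols, which has length at most $2d_i-1$ \cite{SharirAgarwal}. Thus $R_i$ has fewer than $2d_i$ corners, and summing over $i$ finishes the proof. \qed

\section{Proofs of Lemmas~\ref{l:continuity} and~\ref{l:locality}}\label{a:lemmas}

\begin{proof}[Proof of Lemma~\ref{l:continuity}]
By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which each $\dist(\cdot,R_i^t)$ converges locally uniformly. The limit is the distance function of a closed set $S_i$, which contains $p_i$ and lies in its Voronoi cell. It suffices to show that $S_i=R_i$.

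The function $g(x):=|x-p_i|^2-\dist(x,\bigcup_{j\ne i}S_j)^2$ is convex, and $g(p_i)<0$. Passing to the limit in the definition of $R_i^t$ gives $\{g<0\}\subset S_i\subset\{g\le0\}$. By convexity, the first of these sets is dense in the last, so $S_i=\{g\le0\}$. Thus $(S_i)$ is a zone diagram, and it equals $\tR$ by Theorem~\ref{t:unique}.

Finally, the points $\pi_i^t(x^t)$ are bounded, and each of their limit points is a point of $R_i$ nearest to $x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:locality}]
Let $A_i:=S_i\cap\Ball(p_i,s)$ for $i\in J$, let $A_m:=\{p_m\}$ for $m\notin J$, and put $\tB:=\Dom\tA$.

We claim that $B_j\cap\Ball(p_j,s)\subset S_j$ for $j\in J$. Let $y\in\Ball(p_j,s)\setminus S_j$. The segment from $p_j$ to $y$ leaves $S_j$ at a point $y'\ne y$. Let $c$ be a foot of $y'$ in the diagram $(S_i)_{i\in J}$. By Observation~\ref{o:descent}(a), $c$ lies in some $A_k$ with $k\ne j$. The segment leaves the halfspace $\dom(p_j,c)\supset B_j$ at $y'$, and so $y\notin B_j$. This proves the claim.

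Now let $i\in J$ and $x\in A_i$. Suppose that some $y\in B_j$, $j\ne i$, satisfies $|y-x|<|x-p_i|$. From $B_j\subset\dom(p_j,x)$ we get $|y-p_j|\le|y-x|<s$. Hence $|p_j-p_i|<3s$, so $j\in J$, and the claim gives $y\in S_j$. This contradicts $x\in S_i$. Therefore $\tA\preceq\Dom\tB$, and \eqref{e:compare} gives $\tA\preceq\tR$.
\end{proof}

\end{document}
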